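# Exact Inversion in the Top-Down Approach to Unified Supergravity Models

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We solve the problem of reconstructing the parameters of minimal unified supergravity from low energy observables. We work at large $\tan\beta$ and at leading order, with all $\tan\beta$ enhanced one-loop corrections to the bottom and $\tau$ masses included. So far this inversion has been done by iterations that can fail or miss solutions. We show that the threshold corrections obey a dispersion relation in $m_0^2/m_{1/2}^2$. As a result, all solutions are roots of a polynomial whose coefficients are given by quadratures, and whose degree is bounded by the number of sign changes of an elementary function. For the dominant gluino and Higgsino corrections we prove uniqueness under explicit conditions. Outside these conditions five different sets of high scale parameters can yield the same observables.

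# 1. Introduction

In the minimal supersymmetric model (MSSM) the unification of the bottom and $\tau$ Yukawa couplings depends on the superpartner spectrum through threshold corrections that grow with $\tan\beta$ [1;2]. The bottom mass is therefore a probe of the soft SUSY breaking terms. This was exploited in the top-down approach of Hempfling [3], where the parameters of the grand unified theory (GUT) are fixed by the observables, including $m_b$ and $\alpha_s$. The equations were inverted there by Newton's method. Convergence depended on the starting point, and it remained open whether the answer is unique. Later studies of Yukawa unification are far more precise but are also numerical [4].

The question is not academic. Drees and Nojiri found up to three values of $\tan\beta$ when $B$ is tied to $A$ [5]. Allanach, George and Gripaios showed that the renormalization group equations (RGEs) of the constrained MSSM have solutions that the public codes do not find [6]. They stressed that without a theorem on the number of solutions one cannot be sure of having them all. Meuser and Voigt traced the origin of such solutions by scanning [7], and non-uniqueness has recently been studied for general RG flows [8]. A provably convergent scheme is known for the running of the Yukawa couplings [9]. We know of no result that counts or constructs all solutions once the threshold corrections couple the Yukawa sector to the soft terms.

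In this paper we obtain such a result for the top-down problem. The idea is as follows. The minimal model has the nine parameters $\alpha_g$, $M_{\rm GUT}$, $h_U$, $h_D$, $m_0$, $m_{1/2}$, $A$, $\mu$ and $B$. We reduce their determination to one equation for $m_0^2/m_{1/2}^2$. Every squared mass in the loops is linear in this variable, so the equation has a simple analytic structure. We can then apply two classical tools, the rule of signs for Stieltjes transforms [10] and the construction of zeros from a phase integral [11]. The new elements are the reduction, the dispersion relation and their consequences for unification.

In Section 2 we carry out the reduction. Section 3 contains the solution and the results on uniqueness, and Section 4 our conclusions. Known formulae that we need are collected in two appendices.

# 2. Reduction to a single equation

We match the MSSM to the standard model (SM) at a fixed scale $M_S$ of the order of the superpartner masses. The seven observables of ref. 3 are equivalent to $m_z$ and the SM couplings $\alpha_1,\alpha_2,\alpha_3,y_t,y_b,y_\tau$ at $M_S$. All parameters are real, and $m_{1/2}>0$.

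By *leading order* we mean the following. We keep all powers of $\alpha\ln(M_{\rm GUT}/M_S)$ and of $\alpha\tan\beta$. We drop terms of relative order $m_z^2/M_S^2$ or $\cot^2\beta$, and loop corrections that carry neither enhancement. The only exception is eq. (8), in which the leading terms cancel. No further approximation is made in Section 3.1.

Seven observables leave two parameters free. These were chosen as $\tan\beta$ and $A/m_0$ in ref. 3. We label the same family of models by the unified coupling $h_D=h_b(M_{\rm GUT})=h_\tau(M_{\rm GUT})$ and by $a\equiv A/m_{1/2}$, and obtain $\tan\beta$ as an output.

First, $\alpha_1$ and $\alpha_2$ fix $\alpha_g$ and $M_{\rm GUT}$ through two linear equations. With $t=\ln(M_{\rm GUT}^2/Q^2)$ and $Y_k=h_k^2/16\pi^2$ the Yukawa couplings obey

$$\frac{d\ln Y_k}{dt}=c_k(t)-\sum_l K_{kl}Y_l\,,\qquad K=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\tag{1}$$

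where $k=t,b,\tau$ and $c_k$ is the gauge contribution. The matching conditions at $M_S$ are

$$y_t=h_t\,,\qquad y_b=h_b(\cot\beta+\epsilon_b)\,,\qquad y_\tau=h_\tau(\cot\beta+\epsilon_\tau)\,,\tag{2}$$

with $\epsilon_b$ and $\epsilon_\tau$ given in Appendix A.

The first condition has at most one solution for $h_U=h_t(M_{\rm GUT})$. Indeed, the derivatives of $(\ln Y_t,-\ln Y_b,\ln Y_\tau)$ with respect to $\ln Y_t(0)$ start from $(1,0,0)$ and obey a linear system with non-negative off-diagonal coefficients. The first component therefore stays positive, and $h_t(M_S)$ increases strictly with $h_U$. A solution exists if $y_t$ lies below its limit for $h_U\to\infty$. All dimensionless couplings are now known.

Next we turn to the soft terms. At fixed $a$ the gaugino masses $M_i=\xi_im_{1/2}$ and $A_t$ are known multiples of $m_{1/2}$. Let $\ell_Q,\ell_U,\ell_D,\ell_L,\ell_E$ be the squared soft masses of the third generation at $M_S$. We also define $\ell_0=m_{1/2}^2$ and $\ell_\mu=\mu^2$, which equals $-m_{H_2}^2$ by the minimum condition. The RGEs give

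$$\ell_j=p_j\,m_{1/2}^2+q_j\,m_0^2\,,\tag{3}$$

with known coefficients $p_j(a)$ and $q_j$. The same decomposition underlies the numerical method of ref. 7.

We can now eliminate $\tan\beta$ from eq. (2). With $\sigma={\rm sign}\,\mu$ we find

$$\sigma\,\phi=d\,,\qquad d\equiv16\pi^2\left(\frac{y_b}{h_b}-\frac{y_\tau}{h_\tau}\right),\tag{4}$$

where

$$\phi=\sqrt{\ell_0\ell_\mu}\;F\,,\qquad F=\sum_{n=1}^{10}\kappa_nI_n\,.\tag{5}$$

Here each $I_n$ is the loop function of eq. (A.3) with three of the squared masses as arguments. The constants $\kappa_n$ are read off from $16\pi^2(\epsilon_b-\epsilon_\tau)=\mu\,m_{1/2}F$. The number $d$ is known, and we assume $d\neq0$. (The other choices for the unobservable signs of $y_b$ and $y_\tau$ are treated in the same way.) Since $\phi$ is homogeneous of degree zero, the only continuous unknown in eq. (4) is

$$z\equiv m_0^2/m_{1/2}^2\,.\tag{6}$$

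Finally, $\alpha_s$ fixes the overall mass scale. The one-loop gauge thresholds enter through the combination [12]

$$T^{19}=\frac{|\mu|^{12}M_2^{32}m_{A^0}^3}{M_3^{28}}\prod_{\rm generations}\frac{M_{\tilde Q}^7M_{\tilde L}^3}{M_{\tilde U}^5M_{\tilde D}^3M_{\tilde E}^2}\,,\tag{7}$$

where $m_{A^0}^2=m_{H_1}^2-m_{H_2}^2$. With $\Omega=5/\alpha_1-12/\alpha_2+7/\alpha_3$ evaluated at $M_S$, one has

$$\ln\frac{T}{M_S}=\frac{4\pi}{19}\left(\Omega_{\rm SM}-\Omega_{\rm MSSM}\right)+\frac1{19}\,.\tag{8}$$

The last term converts from the $\overline{\rm DR}$ to the $\overline{\rm MS}$ scheme. The quantity $\Omega_{\rm MSSM}$ arises from two-loop running and depends only on couplings that are already fixed.

As $T/m_{1/2}$ is a known function of $z$, each root of eq. (4) gives exactly one $m_{1/2}$. We then obtain $\cot\beta=y_\tau/h_\tau-\epsilon_\tau$. The minimum conditions give $\mu$ and $B$, which are evolved to $M_{\rm GUT}$ by linear equations.

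We call a value of $z$ *physical* if $z\geq0$ and all squared masses, including $\mu^2$ and $m_{A^0}^2$, are positive. These conditions are linear and define an interval. The solutions of the top-down problem are thus in one-to-one correspondence with the physical roots of eq. (4) for which $\cot\beta$ comes out small and positive.

# 3. Analytical Results

### 3.1. The complete one-loop corrections

We assume, as is generically true, that no two of the seven linear forms $\ell_j$ are proportional. The region of the $(m_{1/2}^2,m_0^2)$ plane in which all seven are positive is a wedge. If it is empty there is no solution. Otherwise let $v_0$ and $v_\infty$ point along its edges, and write its points as $\lambda(v_0+xv_\infty)$ with $\lambda,x>0$. The factor $\lambda$ drops out of $\phi$, so we can set

$$\ell_j(x)=e_j+f_jx\,,\qquad e_j,f_j\geq0\,.\tag{9}$$

The variable $x$ is a fractional linear function of $z$. For each sign of $\mu$ we will prove two statements:

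*(i) Eq. (4) has at most $V$ solutions, where $V$ is the number of sign changes on $r>0$ of the function $\rho(r)$ in eq. (12).*

*(ii) The solutions are precisely the positive roots of the polynomial $P$ in eq. (16), whose degree is $N\leq V$.*

For (ii) we exclude the two values $\sigma d=\phi(0),\phi(\infty)$, at which a root sits on an edge of the wedge.

We begin with the dispersion relation. By eq. (A.3), $I_n$ is an integral of $1/(u\cdot e+x\,u\cdot f)$ over Feynman parameters $u$. Introducing $r=u\cdot e/u\cdot f$ gives

$$I_n(x)=\int_0^\infty\frac{\rho_n(r)\,dr}{x+r}\,,\qquad\rho_n(r)=\int d^2u\;\delta\big(u\cdot\ell(-r)\big)\,.\tag{10}$$

The density vanishes if the three squared masses have the same sign at $x=-r$. Otherwise, let $\ell_i$ be the one whose sign differs from that of $\ell_j$ and $\ell_k$. The line $u\cdot\ell=s$ then cuts a corner of area $(s-\ell_i)^2/[2(\ell_j-\ell_i)(\ell_k-\ell_i)]$ from the triangle of integration. Differentiating at $s=0$ yields

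$$\rho_n=\frac{|\ell_i|}{|\ell_i-\ell_j|\,|\ell_i-\ell_k|}\,.\tag{11}$$

The function $(\ell_0\ell_\mu)^{-1/2}$ has a representation of the same type, with its cut between the zeros of $\ell_0$ and $\ell_\mu$. Hence

$$\frac{\phi(x)-\sigma d}{\sqrt{\ell_0\ell_\mu}}=\int_0^\infty\frac{\rho(r)\,dr}{x+r}\,,\qquad\rho=\sum_n\kappa_n\rho_n-\frac{\sigma d}{\pi}\,\frac{\theta(-\ell_0\ell_\mu)}{\sqrt{-\ell_0\ell_\mu}}\,,\tag{12}$$

where all masses in $\rho$ are taken at $x=-r$. The density does not vanish identically, because its last term is singular at points where the others are bounded.

The number $V$ is found by elementary algebra. The zeros of the seven $\ell_j$ divide the $r$ axis into six intervals. In each of them $\rho=0$ implies a polynomial equation of degree at most 40, unless $\rho$ vanishes throughout. This gives the crude but universal bound $V\leq 245$.

To prove (i), consider

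$$G(x)=1-\frac{\phi(x)}{\sigma d}\,,\tag{13}$$

which is analytic in the plane cut along $x\leq0$. Suppose that it has more than $V$ zeros there, counted with multiplicity. We select $m>V$ of them, $x_1,\dots,x_m$, forming a set closed under complex conjugation. Then $\Pi(r)=\prod_i(r+x_i)$ is positive for $r\geq0$. For any polynomial $S$ of degree below $m$, expanding $S/\Pi$ in partial fractions and using eq. (12) and its derivatives gives

$$\int_0^\infty\rho(r)\,\frac{S(r)}{\Pi(r)}\,dr=0\,.\tag{14}$$

Now choose $S$ of degree $V$, with simple zeros where $\rho$ changes sign. The integrand then has one sign, which contradicts eq. (14). Thus the number $N$ of all zeros in the cut plane, real or complex, is at most $V$. This proves (i).

To prove (ii) we need the values of $G$ on the upper side of the cut. They follow from the closed form in eq. (A.3), with each negative $\ell_j$ given the phase $e^{i\pi}$. The singularities at equal arguments are removable, and at most one $\ell_j$ vanishes at any point. Hence $G$ is continuous up to the cut. It approaches its limits at $0$ and $\infty$ with errors $\mathcal O(|x|^{1/2})$ and $\mathcal O(|x|^{-1/2})$.

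Assume first that $G$ has no zero on the cut, and define the continuous phase

$$\psi(r)=\arg\frac{G(-r+i0)}{G(0)}\,,\qquad\psi(0)=0\,.\tag{15}$$

Let $P(x)=\prod_{i=1}^N(1-x/x_i)$ run over all zeros, and set $W=G/[G(0)P]$. Since $W$ has no zeros, $\ln W$ is analytic in the cut plane and real for $x>0$. Its imaginary part on the cut is $\psi$, because $P(-r)>0$. At large $|x|$ we have $\ln W=-N\ln x+{\rm const}+o(1)$ with a real constant, so $\psi(\infty)=-N\pi$.

We apply Cauchy's formula to $\ln W(x)/x$. The circles around $0$ and $\infty$ do not contribute, and we obtain

$$\boxed{\;P(x)=\frac{G(x)}{G(0)}\exp\left[-\frac x\pi\int_0^\infty\frac{\psi(r)\,dr}{r(r+x)}\right],\qquad N=-\frac{\psi(\infty)}{\pi}\;}\tag{16}$$

If $G$ does vanish on the cut, we apply the same argument to $G(x^\nu)$ with $0<\nu<1$. By the bound on $N$, this function has no zero on the cut for all but finitely many $\nu$. The solutions are then the $\nu$-th powers of the positive roots of $P$. This completes the proof of (ii).

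The right-hand sides of eq. (16) contain only known quantities. Since $P(0)=1$, evaluating the integral at $N$ positive points determines the polynomial. Sturm's theorem then gives the exact number of physical roots. For $N=0$ there is no solution, and for $N=1$ the only one is $x=1/[1-P(1)]$. No starting point is needed and no solution can be missed.

### 3.2. The gluino and Higgsino corrections

We now keep only the two dominant terms,

$$F=\kappa_1I(\ell_Q,\ell_D,M_3^2)+\kappa_2I(\ell_Q,\ell_U,\ell_\mu)\,,\qquad\kappa_1=\tfrac83g_3^2M_3\,,\quad\kappa_2=h_t^2A_t\,.\tag{17}$$

From here on masses are in units of $m_{1/2}$, so that $\ell_j=p_j+q_jz$.

In this approximation $\epsilon_\tau=0$, and $\tan\beta$ fixes $h_\tau(M_S)$. Among trajectories with $h_b\geq h_\tau$ at all scales it then also fixes $h_D$. To see this, compare two trajectories with the same $Y_t$ and $Y_\tau$ at $M_S$. Running eq. (1) upwards preserves ordering because $K_{kl}\geq0$. The trajectory with the larger $Y_b(M_S)$ therefore has all three couplings larger at higher scales. The quantity $\Lambda=\ln(Y_b/Y_\tau)$ obeys

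$$-\frac{d\Lambda}{dt}=c_\tau-c_b+Y_t+3Y_\tau(e^\Lambda-1)\,.\tag{18}$$

At a point where the two values of $\Lambda\geq0$ first met, the one that started higher would be rising faster, which is impossible. So they cannot both vanish at $M_{\rm GUT}$. The results of this subsection thus also hold at fixed $\tan\beta$.

We assume

$$q_Q>0\,,\qquad q_D>0\,,\qquad0<-q_\mu\leq q_U\,.\tag{19}$$

This says that raising $m_0$ raises the squark masses and slowly lowers $|\mu|$. It is the situation familiar from the focus point region [13]; see also Table 1. Let $z_0$ be the lower end of the physical interval. For $A_t<0$ we also impose

$$\frac{h_t^2|A_t|}{g_3^2M_3}\leq\frac49\,\frac{q_Q+q_D}{\max(q_Q,q_U)}\,\frac{\ell_Q\ell_U}{\bar\ell^{\,2}}\qquad\text{at }z=z_0\text{ and for }z\to\infty\,,\tag{20}$$

where

$$\bar\ell=\frac14\left(\ell_Q+\ell_D+M_3^2+\frac{q_Q\ell_Q+q_D\ell_D}{q_Q+q_D}\right).\tag{21}$$

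Under these conditions we show:

*(iii) $\phi$ is positive and strictly decreasing in $z$. Hence there is at most one solution, and it has ${\rm sign}\,\mu={\rm sign}\,d$. It exists if and only if $|d|$ lies between the values of $\phi$ at the two ends of the physical interval.*

In particular, for the usual case $d<0$ the ratio $m_0/m_{1/2}$ grows monotonically with $m_b$.

Consider first $A_t\geq0$. The gluino term in $\phi$ decreases, since $\ell_\mu$ falls while $\ell_Q$ and $\ell_D$ rise. For the Higgsino term we write $I=I(\ell_Q,\ell_U,\ell_\mu)$ and $J_j=-\partial I/\partial\ell_j>0$. Then

$$\frac1{\sqrt{\ell_\mu}}\frac{d}{dz}\left(\sqrt{\ell_\mu}\,I\right)=-q_QJ_Q-q_UJ_U+|q_\mu|\left(J_\mu-\frac{I}{2\ell_\mu}\right).\tag{22}$$

The momentum integral in eq. (A.3) shows that the heavier of two particles has the smaller $J_j$ and the larger $\ell_jJ_j$. Homogeneity gives $\sum_j\ell_jJ_j=I$. If $\ell_\mu\geq\ell_U$, then $|q_\mu|J_\mu\leq q_UJ_U$. If $\ell_\mu<\ell_U$, then $2\ell_\mu J_\mu<I$. In both cases eq. (22) is negative.

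For $A_t<0$ we split $F$ as

$$F=F_0+|\kappa_2|\int_0^\infty\frac{\ell_\mu}{k+\ell_\mu}\,\frac{dk}{(k+\ell_Q)(k+\ell_U)}\,,\tag{23}$$

where $F_0=\kappa_1I(\ell_Q,\ell_D,M_3^2)-|\kappa_2|I(\ell_Q,\ell_U,0)$. The integral is positive and decreasing in $z$, so it remains to control $F_0$.

For its first term we apply Jensen's inequality with the weight $w=u_1q_Q+u_2q_D$. We use $\int d^2u\,u_i=1/6$ and $\int d^2u\,u_iu_j=(1+\delta_{ij})/24$. The weighted mean of $u\cdot\ell$ is then $\bar\ell$, and

$$-\frac{d}{dz}I(\ell_Q,\ell_D,M_3^2)=\int\frac{w\,d^2u}{(u\cdot\ell)^2}\geq\frac{q_Q+q_D}{6\,\bar\ell^{\,2}}\,.\tag{24}$$

For the second term we have

$$-\frac{d}{dz}I(\ell_Q,\ell_U,0)\leq\max(q_Q,q_U)\int_0^\infty dk\left(-\frac{\partial}{\partial k}\right)\frac1{(k+\ell_Q)(k+\ell_U)}=\frac{\max(q_Q,q_U)}{\ell_Q\ell_U}\,.\tag{25}$$

Thus $dF_0/dz\leq0$ wherever the inequality in eq. (20) holds. Now $\sqrt{\ell_Q\ell_U}$ is concave in $z$ while $\bar\ell$ is linear. The inequality at $z_0$ and at infinity therefore implies it for all $z\geq z_0$. Since $F_0\to0$ at infinity, $F_0$ is non-negative and non-increasing. Hence $F$ and $\phi=\sqrt{\ell_\mu}F$ are positive and strictly decreasing, which proves (iii).

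In Table 1 we evaluate the conditions for $A=0$ in the two limits where the one-loop RGEs can be solved in closed form (Appendix B). They hold in both, and by continuity nearby. We have not proved that they hold for every intermediate $h_b$. For any given $h_D$, however, they are a finite check on the RG coefficients.

| | $h_b=h_\tau=0$ | $h_b=h_t,\ h_\tau=0$ |
|---|---|---|
| $p_Q,\ p_U,\ p_D,\ p_\mu$ | 2.94, 2.11, 3.03, 1.00 | 2.50, 2.15, 2.10, 0.94 |
| $q_Q,\ q_U,\ q_D,\ q_\mu$ | 0.69, 0.38, 1, −0.07 | 0.38, 0.38, 0.38, −0.07 |
| $A_t$ | −1.60 | −1.46 |
| left side of eq. (20) | 0.52 | 0.47 |
| right side at $z=0$ | 0.61 | 0.60 |
| right side for $z\to\infty$ | 0.70 | 1.58 |

**Table 1** The uniqueness conditions for $A=0$, $\alpha_g=1/26.5$, $\ln(M_{\rm GUT}/M_S)=29$ and $h_t^2=0.67$.

If $A_t<0$ and eq. (20) fails, statement (i) still limits the number of solutions. We construct the wedge from the five forms that enter eq. (17), with $x=0$ at its lower end in $z$. As $r$ grows, the three squared squark masses change sign first, then $\ell_0$, and last $\ell_\mu$. By eq. (B.4), $\ell_Q$ is not the first.

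In the first of the resulting four intervals only one of $\rho_1$ and $\rho_2$ is non-zero, so $\rho$ has a fixed sign. In each of the next two, $\rho$ is a rational function with a cubic numerator. It is continuous across their ends and negative just before the zero of $\ell_0$.

In the last interval $\rho_1=0$. For $\sigma d>0$ the density is negative there, so $V\leq6$. For $\sigma d<0$ it starts from $+\infty$. The equation $\rho=0$ then takes the form

$$s^3=(C_1+C_2s^2)(C_3+C_4s^2)\,,\qquad s^2=|\ell_\mu/\ell_0|\,,\quad C_i>0\,,\tag{26}$$

which has at most two positive roots by Descartes' rule. Hence $V\leq9$, and under eq. (19) there are at most 15 solutions for the two signs of $\mu$ together.

### 3.3. Multiple solutions

Some condition like eq. (20) is necessary. Take the first column of Table 1, but with $a=-9$. Appendix B gives $\kappa_1=5.55$, $\kappa_2=-3.37$, $M_3^2=4.39$ and

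$$\ell_Q=-1.22+0.690z\,,\quad\ell_U=-6.22+0.381z\,,\quad\ell_D=3.03+z\,,\quad\ell_\mu=13.49-0.0714z\,.\tag{27}$$

The physical interval is $16.3<z<189$. At its lower end, at $z=40$ and at its upper end, the gluino term in eq. (17) is respectively 0.88, 1.11 and 0.90 times the modulus of the Higgsino term. Therefore $\phi$ is negative, then positive, then negative again, and it vanishes at the upper end where $\mu=0$.

For all sufficiently small $|d|\neq0$, the equation $\phi=|d|$ has at least two roots and $\phi=-|d|$ at least three. The sign pattern persists for small $h_D>0$. We thus find *five different sets of GUT parameters with the same seven observables and the same $\tan\beta$ and $A/m_{1/2}$*. A small $d$ means that $m_b$ is close to its uncorrected prediction, so this is a counterexample to uniqueness and not a fit to the data.

The electroweak terms provide a second mechanism, which operates when $|d|$ is close to the maximum of $\phi$. Suppose that the physical interval runs from $\ell_E=0$ to $\ell_\mu=0$, and that $\phi\geq0$ and $\ell_L<\ell_\mu$ at its lower end. Two bino terms in eq. (A.2) contain $\ell_E$. Since $\partial I(\ell_1,\ell_2,\ell_3)/\partial\ell_1\simeq\ln\ell_1/(\ell_2\ell_3)$ for $\ell_1\to0$, they give

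$$\frac{dF}{dz}=\frac{q_E\,g_Y^2}{M_1}\left(\frac1{\ell_L}-\frac1{\ell_\mu}\right)\ln\frac1{\ell_E}+\mathcal O(1)\;\to\;+\infty\,.\tag{28}$$

Thus $\phi$ first rises, and it eventually falls to zero. Every $|d|$ between $\phi(z_0)$ and the maximum yields at least two solutions with the same sign of $\mu$. A Newton iteration returns at most one of them, whereas eq. (16) contains both.

### 3.4. GUT thresholds and higher orders

Statements (i) and (ii) use only the linearity of eq. (3) and the form of eq. (5). They remain valid if the coefficients are obtained from RGEs of any loop order in a mass independent scheme. A fixed GUT threshold correction to $h_b/h_\tau$ only changes these coefficients and $d$, and one to $\alpha_3$ only shifts eq. (8). Non-universal boundary conditions are covered as well, provided that the squared scalar masses are linear in one unknown.

The neglected low energy corrections couple the steps of Section 2 to each other. At leading order the Jacobian of these steps is block triangular, and it is invertible at every simple root of eq. (4). Consider a compact region of parameter space in which no mass vanishes, all roots are simple and none lies on the boundary. By the implicit function theorem and compactness, corrections that are sufficiently small together with their first derivatives shift the solutions without changing their number. We have not quantified how small they must be. The argument does not apply near $\mu=0$ or $m_{A^0}=0$, which is where the additional solutions of refs. 6 and 7 were found.

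# 4. Conclusions

We have solved the top-down problem of minimal unified supergravity at large $\tan\beta$ and leading order, including all $\tan\beta$ enhanced one-loop corrections. The numerical inversion is replaced by eq. (16), which produces every solution and determines their number. For the dominant corrections we have given conditions under which the observables fix the GUT parameters uniquely, together with a necessary and sufficient condition for a solution to exist. We have also shown that uniqueness fails in general, both through a cancellation between gluino and Higgsino loops and through a light stau.

These results add completeness to the existing numerical analyses but do not match their precision. They do not cover the problem of ref. 6, in which $m_0$ is an input and the full one-loop corrections are kept. Constraints from the Higgs mass, vacuum stability and direct searches have not been imposed, and they can be applied to the finite list of solutions.

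# APPENDIX A

**Threshold corrections to $m_b$ and $m_\tau$**

For superpartners much heavier than $m_z$ the corrections of refs. 1–3 take the form [14]

$$\begin{aligned}\frac{16\pi^2\epsilon_b}{\mu}={}&\tfrac83g_3^2M_3\,I(\ell_Q,\ell_D,M_3^2)+h_t^2A_t\,I(\ell_Q,\ell_U,\ell_\mu)-\tfrac32g_2^2M_2\,I(\ell_Q,M_2^2,\ell_\mu)\\&-g_Y^2M_1\left[\tfrac16I(\ell_Q,M_1^2,\ell_\mu)+\tfrac13I(\ell_D,M_1^2,\ell_\mu)+\tfrac19I(\ell_Q,\ell_D,M_1^2)\right],\end{aligned}\tag{A.1}$$

$$\begin{aligned}\frac{16\pi^2\epsilon_\tau}{\mu}={}&-\tfrac32g_2^2M_2\,I(\ell_L,M_2^2,\ell_\mu)\\&+g_Y^2M_1\left[I(\ell_L,\ell_E,M_1^2)+\tfrac12I(\ell_L,M_1^2,\ell_\mu)-I(\ell_E,M_1^2,\ell_\mu)\right].\end{aligned}\tag{A.2}$$

Here $g_Y$ is the hypercharge coupling. In our convention a positive $M_3$ drives $A_t$ negative. The loop function is

$$I(\ell_1,\ell_2,\ell_3)=\int_0^\infty\frac{k\,dk}{\prod_i(k+\ell_i)}=\int\frac{d^2u}{u\cdot\ell}=\sum_{i}\frac{\ell_i\ln\ell_i}{\prod_{j\neq i}(\ell_i-\ell_j)}\,,\tag{A.3}$$

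where the $u$ integral runs over $u_i\geq0$ with $u_1+u_2+u_3=1$, a triangle of area $1/2$.

# APPENDIX B

**Closed-form solutions of the one-loop RGEs**

Let $L=\ln(M_{\rm GUT}/M_S)$, $\omega=\alpha_gL/2\pi$ and $\xi_i=1/(1+b_i\omega)$, with $b_i=(33/5,1,-3)$. We define

$$E(\omega)=\xi_3^{16/9}\xi_2^{-3}\xi_1^{-13/99}\,,\quad R=\frac{\omega E}{\int_0^\omega E\,d\omega'}\,,\quad H=\frac{\omega}{E}\frac{dE}{d\omega}\,,\quad\eta=\frac{n\,h_t^2L}{8\pi^2R}\,.\tag{B.1}$$

Here $n=6$ for $h_b=h_\tau=0$. For $h_b=h_t$ and $h_\tau=0$ we have $n=7$, if the small hypercharge difference in the Yukawa running is neglected. In units of $m_{1/2}$ the solutions are [2;15]

$$\begin{aligned}A_t&=(1-\eta)\,a-H+\eta(R-1)\,,\\nX&=3\eta z+\eta(1-\eta)\left[a^2-2(R-1)a\right]+\eta RH-\eta^2(R-1)^2\,,\end{aligned}\tag{B.2}$$

$$\begin{aligned}\ell_Q&=z+\gamma_Q-(n-5)X\,,&\ell_U&=z+\gamma_U-2X\,,\\\ell_D&=z+\gamma_D-2(n-6)X\,,&\ell_\mu&=3X-z-\gamma_H\,.\end{aligned}\tag{B.3}$$

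The gauge contributions are $\gamma_j=\sum_i2C_i^{(j)}(1-\xi_i^2)/b_i$, where $C_i^{(j)}$ are the quadratic Casimir invariants.

The inputs of Table 1 give $\xi_i=(0.465,\,0.852,\,2.094)$, $g_3^2=0.993$, $R=2.385$, $H=2.461$ and $\eta=0.1032\,n$. They also give $(\gamma_Q,\gamma_U,\gamma_D,\gamma_H)=(3.426,\,3.073,\,3.026,\,0.448)$. All numbers in Sections 3.2 and 3.3 are direct evaluations of these formulae and of eq. (A.3).

For arbitrary third generation Yukawa couplings, their contributions cancel in the one-loop sum rule

$$2\ell_Q-\ell_U-\ell_D=\left[3(1-\xi_2^2)-\tfrac1{11}(1-\xi_1^2)\right]\ell_0\,.\tag{B.4}$$

The bracket is positive, because concavity of $1-(1+b\omega)^{-2}$ in $b$ gives $1-\xi_1^2\leq\frac{33}5(1-\xi_2^2)$.
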